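\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypM}{Hypothesis M}

\def\cA{{\mathcal A}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Dirichlet polynomials and Fourier restriction]{Large values of Dirichlet polynomials and Fourier restriction for hyperbolic paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of the non-elliptic Schr\"odinger equation in any dimension, observed at integer times, can be copied into Dirichlet polynomials with bounded coefficients with only a logarithmic loss. Hence Montgomery's large values conjecture, even for $T\le N^{1+\eta}$, implies Stein's restriction conjecture for hyperbolic paraboloids of every dimension and signature. This strengthens Bourgain's theorem that it implies the Kakeya conjecture. We also prove unconditionally that the factor $N^{o(1)}$ in Montgomery's conjecture is at least $\exp(c\log N/\log\log N)$.
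\end{abstract}

\maketitle

\section{Introduction}
This paper is about the ways in which a Dirichlet polynomial can be large. Suppose $|a_n|\le 1$, and that $\cA\subset[0,T]$ is a $1$-spaced set on which
\begin{align}
\label{eq:large}
\left|\sum_{N\le n\le 2N}a_nn^{it}\right|\ge V, \quad t\in\cA.
\end{align}
Montgomery~\cite{Mont,Mont1} conjectured that
\begin{align}
\label{eq:mont}
\sum_{t\in\cA}\left|\sum_{N\le n\le 2N}a_nn^{it}\right|^2\ll (NT)^{o(1)}\left(N|\cA|+N^2\right).
\end{align}
For $T\le N^{O(1)}$ and fixed $\eps>0$ this would give
\begin{align}
\label{eq:montlarge}
|\cA|\ll\frac{N^{2+\eps}}{V^2} \quad\text{whenever}\quad V\ge N^{1/2+\eps}.
\end{align}
Most work on this problem, including that of Kerr~\cite{Kerr} and of Guth and Maynard~\cite{GM}, has been aimed at zero density estimates for the Riemann zeta function. That application is superseded by the proof of the Riemann hypothesis recently announced by Alp\"oge, see~\cite{Liu}. Together with the method of Hal\'asz and Tur\'an~\cite{HT}, the Riemann hypothesis also gives~\eqref{eq:montlarge} for $V\ge N^{3/4+\eps}$. What remains of the conjecture is the range $V\le N^{3/4}$, the importance of which is stressed in~\cite{Kerr}. Guth and Maynard improve on the mean value theorem down to $V=N^{7/10}$. We are concerned with the other end of the range, where $V$ is slightly larger than $N^{1/2}$.

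Bourgain~\cite{Bou,Bou1} discovered that Montgomery's conjecture implies the Kakeya maximal conjecture in every dimension, see also~\cite{FGM}. On an interval of length $N/T^{1/2}$ the function $t\log n$ is essentially linear in $n$, so the sum over such an interval is large near an arithmetic progression. A thin Kakeya set lets one make these progressions overlap. This argument uses only the positions of the progressions and ignores interference between the sums. In harmonic analysis, accounting for interference is what separates the Kakeya problem from the stronger restriction problem. We show that Montgomery's conjecture controls interference as well.

To see how this comes about, let $X\asymp N$ and write
$$n=X\exp\left(y\sqrt{2/X}\right), \qquad t=2\pi\left(z\sqrt{X/2}-kX\right),$$
with $k$ an integer. Put $e(x)=e^{2\pi ix}$. Since $e(kn)=1$, for $y,z,k$ of moderate size $n^{it}$ is close to a multiple of $e(zy+ky^2)$ which does not depend on $n$. A short Dirichlet polynomial with coefficients $F(y)$ is therefore a copy of
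\begin{align}
\label{eq:E1}
E_1F(z,k)=\int_{\R}F(y)e(zy+ky^2)\,dy,
\end{align}
which solves the Schr\"odinger equation on the line. Only integer times $k$ occur.

For real times, \eqref{eq:E1} is governed by the classical restriction theorem for the parabola and has nothing to say about higher dimensions. Our main observation is that at integer times the dimension is irrelevant. When $k$ is an integer, $y^2$ matters only modulo $1$, and on a suitable union of short intervals $y^2$ agrees modulo $1$, up to a negligible error, with any given indefinite quadratic form in $d$ variables. The intervals are indexed by the points of a unimodular lattice in a long thin cylinder, and Poisson summation over this lattice turns~\eqref{eq:E1} into its $d$-dimensional analogue. The construction preserves the size of $F$, the size of $E_1F$ and the measure of its level sets up to constants. This is the reason it leads to sharp exponents.

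The Poisson identity behind this step is a form of the invariance of Weil's theta distribution~\cite{Weil}. The idea of encoding several real variables in one, and that of adding short polynomials with random signs, go back to Bourgain's work cited above.

We neither prove nor disprove~\eqref{eq:mont}, and we give no new upper bound for $|\cA|$. The results of Section~\ref{sec:large} are unconditional. Those of Section~\ref{sec:restriction} assume a special case of~\eqref{eq:montlarge}.

\section{Large values of Dirichlet polynomials}
\label{sec:large}
We call a $1$-spaced set well spaced. Fix $r\ge1$ and signs $\epsilon_2,\dots,\epsilon_r\in\{\pm1\}$, put $d=r+1$ and define
\begin{align*}
I(n)&=n_1^2+\epsilon_2n_2^2+\dots+\epsilon_rn_r^2, && n=(n_1,\dots,n_r),\\
Q(v)&=2v_0v_1-\epsilon_2v_2^2-\dots-\epsilon_rv_r^2, && v=(v_0,\dots,v_r).
\end{align*}
Every nondegenerate indefinite real quadratic form in $d$ variables is equivalent to some such $Q$. For $g:\R^d\to\C$ and $f:(\Z/q\Z)^r\to\C$ let
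\begin{align*}
Eg(z,\tau)&=\int_{\R^d}g(v)e(z\cdot v+\tau Q(v))\,dv,\\
S_f(a,k)&=\frac{1}{q^{r/2}}\sum_{n\bmod q}f(n)e\left(\frac{a\cdot n+kI(n)}{q}\right),
\end{align*}
and write $\|f\|_2^2=\sum_n|f(n)|^2$. The main case is $q=1$, $f=1$, where $S_f=1$. When $\|f\|_2\|g\|_2\ne0$ we count large values by
\begin{align}
\label{eq:mu}
\mu=\frac{1}{\|f\|_2^2\|g\|_2^2}\sum_{0\le k<K}\ \sum_{a\bmod q}\meas Z(a,k),
\end{align}
where $k$ runs over integers and
$$Z(a,k)=\{z\in\R^d \ : \ |z|\le R,\ |S_f(a,k)Eg(z,k)|\ge\Lambda\}.$$
Plancherel's theorem, applied for each $k$, gives
\begin{align}
\label{eq:plancherel}
\mu\le\frac{K}{\Lambda^2}.
\end{align}

\begin{theorem}
\label{thm:transfer}
There is a constant $C=C(r)$ with the following property. Let $R\ge2$ and $\Lambda\ge1$, and let $K,q\le R$ be positive integers. Suppose $|f|\le1$, $|g|\le1$ and that $g$ is measurable and supported in $|v|\le R$. For every $N\ge R^C$ there exist complex numbers $|a_n|\le1$ and a well spaced set $\cA\subset[0,20KN]$ such that
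\begin{align*}
|\cA|\gg\mu N \quad\text{and}\quad \left|\sum_{N\le n\le2N}a_nn^{it}\right|\gg\frac{\Lambda N^{1/2}}{\log N},\quad t\in\cA.
\end{align*}
The implied constants depend only on $r$.
\end{theorem}

Under this correspondence the mean value theorem becomes~\eqref{eq:plancherel}, while Montgomery's conjecture removes the factor $K$. Our first application is to the size of the factor $(NT)^{o(1)}$ in~\eqref{eq:mont}.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ such that for every large $N$ there exist complex numbers $|a_n|\le1$ and a well spaced set $\cA\subset[0,N^{1+o(1)}]$ with
\begin{align*}
\sum_{t\in\cA}\left|\sum_{N\le n\le2N}a_nn^{it}\right|^2\ge\exp\left(\frac{c\log N}{\log\log N}\right)\left(N|\cA|+N^2\right).
\end{align*}
\end{theorem}

Bourgain~\cite{Bou} used Besicovitch sets to show that some unbounded factor is needed. Our example gains a constant at each small prime. This idea is taken from the arithmetic Kakeya sets of Green and Ruzsa~\cite{GR}, see also~\cite{BCKKW} for a related application of those sets.

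\section{Restriction estimates for paraboloids}
\label{sec:restriction}
We need only the following part of Montgomery's conjecture.

\begin{hypM}
There exists $\eta>0$ such that for every $\eps>0$ the following holds. If $|a_n|\le1$ and $\cA\subset[0,T]$ is a well spaced set satisfying~\eqref{eq:large}, with
$$T\le N^{1+\eta}, \qquad N^{1/2+\eps}\le V\le N^{1/2+\eta},$$
then $|\cA|\ll_\eps N^{2+\eps}/V^2$.
\end{hypM}

\begin{theorem}
\label{thm:integer}
Assume Hypothesis M and let $\eps>0$. Under the conditions of Theorem~\ref{thm:transfer}, if $\Lambda\ge R^{\eps}$ then
\begin{align*}
\mu\ll_{r,\eps}\frac{R^{\eps}}{\Lambda^2}.
\end{align*}
\end{theorem}

Thus the large values at all integer times together carry hardly more $L^2$ mass than is available at a single time. Averaging over arithmetic progressions of times gives our main application.

\begin{theorem}
\label{thm:restriction}
Assume Hypothesis M. Let $d\ge2$, let $Q$ be any nondegenerate indefinite quadratic form on $\R^d$ and put $p=2+2/d$. For every $G$ supported in the unit ball, $R\ge2$ and $\eps>0$ we have
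\begin{align*}
\int_{|\tau|\le R}\int_{|x|\le R}\left|\int G(v)e(x\cdot v+\tau Q(v))\,dv\right|^{p}dx\,d\tau\ll_{Q,\eps}R^{\eps}\|G\|_p^p.
\end{align*}
\end{theorem}

This is Stein's restriction conjecture~\cite{Stein} for the graph of $Q$ in its local form, and $p$ cannot be lowered. Tao's $\eps$-removal argument~\cite{Tao}, see also~\cite{Kim}, converts it to the global estimate for all $p>2+2/d$. Since restriction implies the Kakeya maximal estimate, Theorem~\ref{thm:restriction} contains Bourgain's implication. Proofs of the restriction conjecture have recently been announced for the elliptic paraboloid, as reported in~\cite{Wang}, and for the hyperbolic paraboloid with $d=2$, see~\cite{Hyp}. To our knowledge it is open for forms of general signature. Partial results may be found in~\cite{BG,HI}.

\begin{theorem}
\label{thm:modq}
Assume Hypothesis M and put $p=2+2/(r+1)$. For every $q\ge1$, every $\eps>0$ and every $f:(\Z/q\Z)^r\to\C$ with $|f|\le1$ we have
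\begin{align*}
\frac1q\sum_{k\bmod q}\ \sum_{a\bmod q}|S_f(a,k)|^p\ll_{r,\eps}q^{\eps}\|f\|_2^2.
\end{align*}
\end{theorem}

Theorem~\ref{thm:modq} asserts square root cancellation in $L^p$. The restriction conjecture of Hickman and Wright~\cite{HW} for the paraboloid modulo odd $q$ predicts this for $p=2+2/r$, so here we miss the expected exponent by one dimension.

\section{Preliminary results}
From now on implied constants may depend on $r$, and on $\eps$ and $\eta$ where these appear. For $L\ge1$ let $D_L$ be the $r\times r$ diagonal matrix with entries $L,1,\dots,1$. We write $U^*$ for the inverse transpose of a matrix $U$.

\begin{lemma}
\label{lem:matrix}
There is a real $r\times r$ matrix $U$ with $I(Un)=I(n)$ for all $n$, and hence $|\det U|=1$, such that for all $L\ge1$ and nonzero $n\in\Z^r$
$$|D_LUn|\gg L^{1/r}, \qquad |D_LU^*n|\gg L^{1/r}.$$
\end{lemma}
\begin{proof}
Let $\theta=2^{1/r}$ and $b=(2r,\theta,\dots,\theta^{r-1})$, so that $I(b)>0$. If $n\ne0$ then $b\cdot n$ is a nonzero algebraic integer of degree at most $r$ whose conjugates are $O(|n|)$. Taking its norm gives
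$$|b\cdot n|\gg|n|^{1-r}.$$
Let $J$ be the diagonal matrix of $I$. By Sylvester's law of inertia, $b/I(b)^{1/2}$ is the first row of a matrix $U$ with $UJU^T=J$. As $J^2=1$, we get $U^TJU=J$ and $U^*=JUJ$. Now
$$|D_LUn|\gg\max\{|n|,L|n|^{1-r}\}\ge L^{1/r},$$
and the second estimate follows from $|D_LU^*n|=|D_LUJn|$.
\end{proof}

The following transference theorem is due to Banaszczyk~\cite{Ban}. Any constant depending on $r$ would be enough for us.

\begin{lemma}
\label{lem:cover}
Let $\Gamma\subset\R^r$ be a lattice. If every nonzero vector of the dual lattice has length at least $\lambda$, then every point of $\R^r$ is within distance $r/(2\lambda)$ of $\Gamma$.
\end{lemma}

Our next result builds a polynomial with many large values out of polynomials with sparse coefficients.

\begin{lemma}
\label{lem:superpose}
Let $N$ be large, $T\le N^2$, $0<\rho\le1$ and $\rho\le W\le\rho T$. Let $P(t)=\sum_{N\le n\le2N}b_nn^{it}$ be a random Dirichlet polynomial such that $|b_n|\le1$ and $\E|b_n|^2\le\rho$ for each $n$, and
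$$\E\meas\{|t|\le T \ : \ |P(t)|\ge V\}\ge W.$$
Then there exist $|a_n|\le1$ and a well spaced set $\cA\subset[0,T]$ with
$$|\cA|\gg\frac{W}{\rho} \quad\text{and}\quad \left|\sum_{N\le n\le2N}a_nn^{it}\right|\ge\frac{V}{10\log N},\quad t\in\cA.$$
\end{lemma}
\begin{proof}
Let $M=\lceil1/\rho\rceil\le2/\rho$. For $1\le j\le M$ take a copy $P_j$ of $P$, a random sign $\sigma_j$ and a uniformly distributed $s_j\in[-2T,2T]$, all independent. Put
$$Y_j(t)=\sigma_jP_j(t+s_j), \qquad Y(t)=\sum_{j=1}^MY_j(t)=\sum_{N\le n\le2N}c_nn^{it}.$$
Fix $t\in[0,T]$. Each of the independent events $|Y_j(t)|\ge V$ has probability at least $W/(4T)$. Since $MW/(4T)\le1/2$, at least one occurs with probability at least $MW/(8T)$. These events do not depend on the signs. If $|Y_j(t)|\ge V$, then whatever the other signs are, one of the two choices of $\sigma_j$ gives $|Y(t)|\ge V$. Hence
\begin{align}
\label{eq:expected}
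\E\meas\{t\in[0,T] \ : \ |Y(t)|\ge V\}\ge\frac{W}{16\rho}.
\end{align}

The real part of $c_n$ is a sum of independent symmetric variables which are bounded by $1$ and have total variance at most $M\rho\le2$. Using $\cosh x\le1+x^2$ for $|x|\le1$ we get $\E\exp(\pm\operatorname{Re}c_n)\le e^2$, and similarly for the imaginary part. By Markov's inequality, outside an event of probability $O(N^{-4})$ we have $|c_n|\le10\log N$ for every $n$. That event contributes $O(N^{-2})$ to~\eqref{eq:expected}, while $W/\rho\ge1$. So there is an outcome with all $|c_n|\le10\log N$ for which the set in~\eqref{eq:expected} has measure $\gg W/\rho$. We take $a_n=c_n/(10\log N)$ and let $\cA$ be a maximal well spaced subset of this set.
\end{proof}

When we are only interested in $f$, we take $g$ to be a single wave packet.

\begin{lemma}
\label{lem:packet}
There is a constant $0<c_d<1$ such that the following holds. Let $K\le R$, let $g$ be the indicator function of the ball $|v|\le1/(20K^{1/2})$ and let $\Lambda=c_dK^{-d/2}\alpha$ with $\alpha>0$. Then
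$$\Lambda^2\mu\gg\frac{\alpha^2}{\|f\|_2^2}\,|\{(a,k) \ : \ 0\le k<K,\ |S_f(a,k)|\ge\alpha\}|.$$
\end{lemma}
\begin{proof}
Define $c_d$ by $\|g\|_2^2=2c_dK^{-d/2}$. If $|z|\le K^{1/2}$ and $0\le k<K$ then $|z\cdot v+kQ(v)|\le1/6$ on the support of $g$, so $|Eg(z,k)|\ge c_dK^{-d/2}$. Hence $\meas Z(a,k)\gg K^{d/2}$ whenever $|S_f(a,k)|\ge\alpha$, and we substitute this into~\eqref{eq:mu}.
\end{proof}

\section{Reduction to one dimension}
The next lemma is the main step in the proof of Theorem~\ref{thm:transfer}. Recall the operator $E_1$ from~\eqref{eq:E1}.

\begin{lemma}
\label{lem:reduce}
Suppose the conditions of Theorem~\ref{thm:transfer} hold and $\mu>0$. There exist $B$ with $R\le B\le R^{O(1)}$ and a nonzero smooth function $F$, supported in $[-B,B]$, such that $|F|\le1$, $|F'|\le B$ and
\begin{align}
\label{eq:reduce}
\sum_{0\le k<K}\meas\left\{z\in[-B,B] \ : \ |E_1F(z,k)|\ge\frac{\Lambda}{2}\right\}\ge\frac{\mu}{2}\|F\|_2^2.
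\end{align}
\end{lemma}
\begin{proof}
We have $|S_f|\le q^{r/2}$ and $|Eg|\ll R^{d/2}\|g\|_2$. The assumption $\mu>0$ therefore gives
\begin{align}
\label{eq:sizes}
\Lambda\le R^{O(1)}, \qquad \|g\|_2\ge R^{-O(1)}.
\end{align}

We first smooth $g$. Let $\phi\ge0$ be a fixed smooth function of integral $1$ supported in the unit ball, and let $g_1$ be the convolution of $g$ with $h^{-d}\phi(v/h)$, where $0<h<1$. For $|\zeta|\le R$, $0\le k<K$ and $|v|\le2R$ the phase $\zeta\cdot v+kQ(v)$ has gradient $O(R^2)$, so $Eg_1(\zeta,k)-Eg(\zeta,k)\ll R^{d+2}h$. Taking $h$ to be a suitable fixed negative power of $R$, we get
\begin{align}
\label{eq:smooth}
|S_f(a,k)Eg_1(\zeta,k)|\ge\Lambda-\frac14, \quad \zeta\in Z(a,k).
\end{align}
The function $g_1$ is supported in $|v|\le2R$ and satisfies $|g_1|\le1$ and $\|g_1\|_2\le\|g\|_2$. Its derivatives of order at most $r+1$ are bounded by $R^{O(1)}$.

\smallskip
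\noindent\emph{The lattices.} Let $L\ge1$ be a parameter and let $U$ be as in Lemma~\ref{lem:matrix}. For $n,m\in\Z^r$ define points of $\R\times\R^{r-1}$ by
$$(x_n,u_n)=q^{-1/2}Un, \qquad (\xi_m,w_m)=q^{-1/2}U^*m.$$
When $r=1$ the second components are absent. Consider the lattices
$$\Gamma=\{(x_n/L,u_n) \ : \ n\in q\Z^r\}, \qquad \Gamma'=\{(\xi_m/L,w_m) \ : \ m\in q\Z^r\}.$$
Both have covolume $q^{r/2}/L$. The dual of $\Gamma$ consists of the points $(L\xi_\ell,w_\ell)$ and the dual of $\Gamma'$ of the points $(Lx_\ell,u_\ell)$, with $\ell\in\Z^r$. Put
$$\delta=C_0q^{1/2}L^{-1/r},$$
with $C_0$ a large constant. By Lemma~\ref{lem:matrix}
\begin{align}
\label{eq:separated}
|(Lx_\ell,u_\ell)|\ge\frac{r}{\delta}, \qquad |(L\xi_\ell,w_\ell)|\ge\frac{r}{\delta}, \qquad \ell\ne0.
\end{align}
By Lemma~\ref{lem:cover}, the Voronoi cells of any coset of $\Gamma$ or $\Gamma'$ lie within distance $\delta$ of their centres.

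None of the factors $R^{O(1)}$ in the error terms below depend on $L$. We take $L$ to be a large fixed power of $R$, so that $\delta$ is smaller than each of the finitely many negative powers of $R$ that are required. In particular $\delta<1/(10R)$.

\smallskip
\noindent\emph{The function $F$.} Define
\begin{align}
\label{eq:F}
F(y)=\sum_{n\in\Z^r}f(n)\,g_1\left(L(y-x_n),\frac{x_n}{L},u_n\right).
\end{align}
Only finitely many terms are not identically zero. If the supports of the terms $n$ and $n'$ meet, then $\ell=n-n'$ satisfies $|(Lx_\ell,u_\ell)|\le8R$, and so $n=n'$ by~\eqref{eq:separated}. Hence $|F|\le1$ and $|F'|\le LR^{O(1)}$. Also $F$ is supported in $|y|\le4RL$. We fix $B=R^{O(1)}$ with $B\ge4RL$ and $|F'|\le B$.

Since the terms of~\eqref{eq:F} have disjoint supports,
$$\|F\|_2^2=\frac1L\sum_{n\in\Z^r}|f(n)|^2\Psi\left(\frac{x_n}{L},u_n\right), \qquad \Psi(v_1,\dots,v_r)=\int|g_1(v)|^2dv_0.$$
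The function $\Psi$ is supported in a ball of radius $2R$ and has Lipschitz constant at most $R^{O(1)}$. Comparing its value at the centre of each Voronoi cell with its mean over the cell, we get for each residue class $b$
$$\frac{q^{r/2}}{L}\sum_{n\equiv b\bmod q}\Psi\left(\frac{x_n}{L},u_n\right)=\|g_1\|_2^2+O(R^{O(1)}\delta).$$
By~\eqref{eq:sizes} the right side is at most $2\|g\|_2^2$, so that
\begin{align}
\label{eq:Fnorm}
\|F\|_2^2\le2q^{-r/2}\|f\|_2^2\|g\|_2^2.
\end{align}

\smallskip
\noindent\emph{Poisson summation.} Fix an integer $0\le k<K$. In the $n$-th term of~\eqref{eq:F} substitute $y=x_n+s/L$. Since $I(x_n,u_n)=I(n)/q$, we have
\begin{align*}
y^2=\frac{I(n)}{q}+Q\left(s,\frac{x_n}{L},u_n\right)+\frac{s^2}{L^2}.
\end{align*}
This gives
\begin{align}
\label{eq:prepoisson}
E_1F(z,k)=\sum_{n\in\Z^r}f(n)e\left(\frac{kI(n)}{q}\right)H(x_n,u_n),
\end{align}
where $H$ is the smooth, compactly supported function
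$$H(x,u)=\frac{e(zx)}{L}\int g_1\left(s,\frac xL,u\right)e\left(\frac{zs}{L}+kQ\left(s,\frac xL,u\right)+\frac{ks^2}{L^2}\right)ds.$$
Its Fourier transform is $\widehat H(\xi,w)=\Phi(z/L,L(z-\xi),-w)$, where
$$\Phi(\zeta)=\int_{\R^d}g_1(v)e\left(\zeta\cdot v+kQ(v)+\frac{kv_0^2}{L^2}\right)dv.$$
Because $k$ is an integer, the coefficient of $H$ in~\eqref{eq:prepoisson} depends only on $n$ modulo $q$. By Poisson summation
$$\sum_{n\equiv b\bmod q}H(x_n,u_n)=\frac{1}{q^{r/2}}\sum_{m\in\Z^r}e\left(\frac{m\cdot b}{q}\right)\widehat H(\xi_m,w_m),$$
and summing over $b$ we arrive at
\begin{align}
\label{eq:identity}
E_1F(z,k)=\sum_{m\in\Z^r}S_f(m,k)\,\Phi\left(\frac zL,L(z-\xi_m),-w_m\right).
\end{align}
We will use the estimates
\begin{align}
\label{eq:Phiclose}
\Phi(\zeta')-Eg_1(\zeta,k)&\ll R^{O(1)}\left(|\zeta'-\zeta|+L^{-2}\right),\\
\label{eq:Phidecay}
\Phi(\zeta)&\ll R^{O(1)}|\zeta|^{-r-1}.
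\end{align}
The first comes from comparing the two integrands and the second from integrating by parts $r+1$ times.

\smallskip
\noindent\emph{Large values.} Call a pair $(m,s)\in\Z^r\times\R$ good if there is some $\zeta=(\zeta_0,\dots,\zeta_r)\in Z(m,k)$ with
$$\zeta_1=s, \qquad |(\xi_m/L,s,-w_m)-\zeta|\le\delta.$$
A good pair satisfies $|s|\le R$, $|w_m|\le2R$ and $|\xi_m|\le2RL$. To it we attach the point
$$z=\xi_m+\frac sL\in[-B,B].$$
If two good pairs $(m,s)$ and $(m',s')$ give the same $z$, then $\ell=m-m'$ satisfies $|(L\xi_\ell,w_\ell)|\le6R$. By~\eqref{eq:separated} the two pairs are equal.

We evaluate~\eqref{eq:identity} at this $z$. In the term with index $m$, the argument of $\Phi$ is within $\delta+R/L^2$ of $\zeta$. By~\eqref{eq:Phiclose} this term equals
$$S_f(m,k)Eg_1(\zeta,k)+O(R^{O(1)}\delta).$$
In the term with index $m-\ell$, $\ell\ne0$, the last $r$ arguments of $\Phi$ are $(L\xi_\ell,w_\ell)+(s,-w_m)$. By~\eqref{eq:separated} this vector has length at least $|(L\xi_\ell,w_\ell)|/2$. The points $(L\xi_\ell,w_\ell)$ are $1/\delta$-separated, so by~\eqref{eq:Phidecay} all these terms together contribute
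$$\ll R^{O(1)}\sum_{\ell\ne0}|(L\xi_\ell,w_\ell)|^{-r-1}\ll R^{O(1)}\delta^{r+1}.$$
Combining the above with~\eqref{eq:smooth}, every good pair gives a point with
$$|E_1F(z,k)|\ge\Lambda-\frac12\ge\frac{\Lambda}{2}.$$

It remains to count good pairs. Fix $s$ and a residue class $a$, and let
$$Z_s=\{(\zeta_0,-\zeta_2,\dots,-\zeta_r) \ : \ \zeta\in Z(a,k),\ \zeta_1=s\}\subset\R^r.$$
The points $(\xi_m/L,w_m)$ with $m\equiv a\bmod q$ form a coset of $\Gamma'$. If the Voronoi cell of such a point meets $Z_s$, then $(m,s)$ is good. The number of $m\equiv a\bmod q$ for which $(m,s)$ is good is thus at least $Lq^{-r/2}\meas Z_s$. We integrate over $s$, using $dz=ds/L$, and sum over $a$ to get
$$\meas\left\{|z|\le B \ : \ |E_1F(z,k)|\ge\frac\Lambda2\right\}\ge\frac{1}{q^{r/2}}\sum_{a\bmod q}\meas Z(a,k).$$
Summing over $k$, the left side of~\eqref{eq:reduce} is at least $q^{-r/2}\mu\|f\|_2^2\|g\|_2^2$. This shows that $F\ne0$, and with~\eqref{eq:Fnorm} it gives~\eqref{eq:reduce}.
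\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}
If $\mu=0$ we take $\cA$ to be empty. Otherwise $\Lambda\le N^{1/2}$ by~\eqref{eq:sizes}, provided $C$ is large. If $\mu N<8$ we may then take $a_n=1$ and $\cA=\{0\}$. Suppose from now on that $\mu N\ge8$, and let $F$ and $B$ be as in Lemma~\ref{lem:reduce}. We choose $C$ so that $N/B^{10}$ exceeds a large constant.

Let $X$ be uniformly distributed in $[5N/4,7N/4]$ and define
$$b_n=F\left(\sqrt{X/2}\,\log\frac nX\right), \qquad P(t)=\sum_{n\ge1}b_nn^{it}.$$
We have $|b_n|\le1$, and $b_n=0$ unless $N\le n\le2N$. For such $n$
$$\frac{d}{dX}\left(\sqrt{X/2}\,\log\frac nX\right)=-\frac{1}{\sqrt{2X}}\left(1-\frac12\log\frac nX\right)\le-\frac{1}{4N^{1/2}},$$
so a change of variable gives
\begin{align}
\label{eq:rho}
\E|b_n|^2\le\rho, \quad\text{where}\quad \rho=\frac{8\|F\|_2^2}{N^{1/2}}\le1.
\end{align}

For an integer $0\le k<K$ and $|z|\le B$ let
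\begin{align}
\label{eq:t}
t=2\pi\left(z\sqrt{X/2}-kX\right).
\end{align}
For $x>0$ put $u=\log(x/X)$ and $y=u\sqrt{X/2}$, and consider
$$\psi(x)=F(y)e(\vartheta(y)), \qquad \vartheta(y)=\frac{tu}{2\pi}+k(x-X)=zy+kX(e^u-1-u).$$
Since $k$ is an integer, $|P(t)|=|\sum_n\psi(n)|$. For $|y|\le B$ we have
$$\vartheta(y)=zy+ky^2+O\left(\frac{B^4}{N^{1/2}}\right), \qquad \vartheta'(y)\ll B^2.$$
The total variation of $\psi$ is therefore $O(B^3)$, and we may replace the sum over $n$ by an integral with this error. As $dx=\sqrt{2X}\,e^udy$ and $e^u=1+O(B/N^{1/2})$, we obtain
\begin{align*}
|P(t)|=\sqrt{2X}\,|E_1F(z,k)|+O(B^5).
\end{align*}
In particular $|P(t)|\ge\Lambda N^{1/2}/2$ whenever $|E_1F(z,k)|\ge\Lambda/2$.

For different $k$ the points~\eqref{eq:t} fill disjoint intervals, all inside $[-T,T]$ with $T=20KN$. By~\eqref{eq:reduce}, for every $X$
\begin{align}
\label{eq:W}
\meas\left\{|t|\le T \ : \ |P(t)|\ge\frac{\Lambda N^{1/2}}{2}\right\}\ge W, \quad\text{where}\quad W=\mu N^{1/2}\|F\|_2^2.
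\end{align}
Now $W/\rho=\mu N/8$ is at least $1$, and it is at most $T$ by~\eqref{eq:plancherel}. The theorem follows from~\eqref{eq:rho}, \eqref{eq:W} and Lemma~\ref{lem:superpose}.

\section{Proof of Theorem~\ref{thm:lower}}
We take $r=1$, so that $d=2$ and $I(n)=n^2$. Let $C$ be as in Theorem~\ref{thm:transfer}. Let $q$ be the product of the first $\omega$ primes exceeding $3$, where $\omega$ is as large as possible subject to $q^C\le N$. By Chebyshev's estimates
\begin{align}
\label{eq:omega}
\omega\asymp\frac{\log N}{\log\log N}.
\end{align}
Let $f(n)=e(n^3/q)$. By the Chinese remainder theorem there are integers $b_p$ coprime to $p$ such that
$$S_f(a,k)=\prod_{p\mid q}S_p(a,k), \qquad S_p(a,k)=\frac{1}{p^{1/2}}\sum_{n\bmod p}e\left(\frac{b_p(n^3+kn^2+an)}{p}\right).$$
Fix $k$ and let $\E$ denote the average over $a$. We have $\E|S_p|^2=1$ and
$$\E|S_p|^4=\frac{1}{p^2}\sum_{n,u,v\bmod p}e\left(\frac{b_puv(6n+3u+3v+2k)}{p}\right)=2-\frac1p,$$
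since the sum over $n$ vanishes unless $p\mid uv$. Weil's bound gives $|S_p|\le2$, and hence
$$\frac45\le\E\left(|S_p|^2-1\right)^2\le9\,\E\left(|S_p|-1\right)^2=18\left(1-\E|S_p|\right).$$
Thus $\E|S_p|\le43/45$ and $\E|S_f|\le(43/45)^{\omega}$. Put
$$\alpha_0=\frac12\left(\frac{45}{43}\right)^{\omega}, \qquad K=\lfloor\alpha_0^{1/2}\rfloor.$$
The terms with $|S_f(a,k)|<\alpha_0$ contribute at most $q/2$ to the sum $\sum_a|S_f(a,k)|^2=q$. The remaining terms have $\alpha_0\le|S_f(a,k)|\le2^\omega$. Summing over $k$ and splitting into $O(\omega)$ dyadic ranges, we find $\alpha\ge\alpha_0$ with
$$\alpha^2\,|\{(a,k) \ : \ 0\le k<K,\ |S_f(a,k)|\ge\alpha\}|\gg\frac{Kq}{\omega}.$$
Take $R=q$, and $g$ and $\Lambda$ as in Lemma~\ref{lem:packet}. Since $\|f\|_2^2=q$ we get
$$\Lambda\gg\frac{\alpha_0}{K}\ge K, \qquad \Lambda^2\mu\gg\frac{K}{\omega}.$$
For large $N$ we have $\Lambda\ge1$. Theorem~\ref{thm:transfer} then gives $a_n$ and $\cA\subset[0,20KN]$ satisfying~\eqref{eq:large} with
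$$V^2\gg\frac{K^2N}{(\log N)^2}, \qquad |\cA|V^2\gg\frac{KN^2}{(\log N)^3}.$$
It follows that
$$|\cA|V^2\gg\frac{K}{(\log N)^3}\left(N|\cA|+N^2\right),$$
and $\log K\asymp\log N/\log\log N$ by~\eqref{eq:omega}.

\section{Proof of Theorem~\ref{thm:integer}}
By~\eqref{eq:plancherel} we may suppose $R$ is large. We may also suppose $\mu>0$, so that $R^\eps\le\Lambda\le R^{O(1)}$ by~\eqref{eq:sizes}. Apply Theorem~\ref{thm:transfer} with $N=R^A$, where $A\ge C$ is large in terms of $r$ and $\eta$. We obtain a set $\cA$ satisfying~\eqref{eq:large} with $V\asymp\Lambda N^{1/2}/\log N$, and
$$20KN\le N^{1+\eta}, \qquad N^{1/2+\eps/(2A)}\le V\le N^{1/2+\eta}.$$
Hypothesis M, with $\eps/(2A)$ in place of $\eps$, gives
$$\mu N\ll|\cA|\ll\frac{NR^{\eps/2}(\log N)^2}{\Lambda^2},$$
and dividing by $N$ finishes the proof.

\section{Proof of Theorem~\ref{thm:restriction}}
After linear changes of the variables $v$, $x$ and $\tau$, which alter $R$ by a constant factor, we may suppose $Q$ is as in Section~\ref{sec:large}. We may also suppose that $\eps<1$, $R$ is large and $\|G\|_p\ne0$.

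Consider first the case $|G|\le1$, so that $EG\ll1$. For $R^{-d/2}\le\alpha\ll1$ put
$$\Lambda=R^\eps, \qquad \Delta=\left(\frac{\Lambda}{\alpha}\right)^{2/d}, \qquad K=\left\lceil\frac{2R}{\Delta}\right\rceil,$$
and note that $1\le\Delta\le R^2$ and $K\le3R$. Given $\tau_0\in\R$ define
$$g(v)=G\left(\frac{v}{\Delta^{1/2}}\right)e\left(\frac{\tau_0Q(v)}{\Delta}\right).$$
Then $|g|\le1$, $g$ is supported in $|v|\le R$ and
$$\|g\|_2^2=\Delta^{d/2}\|G\|_2^2, \qquad Eg(z,k)=\Delta^{d/2}EG(\Delta^{1/2}z,\tau_0+k\Delta).$$
We apply Theorem~\ref{thm:integer} with $q=1$, $f=1$, and with $3R$ and $\eps/2$ in place of $R$ and $\eps$. This gives
\begin{align*}
\sum_{0\le k<K}\meas\{|x|\le R \ : \ |EG(x,\tau_0+k\Delta)|\ge\alpha\}&\le\Delta^{d/2}\mu\|g\|_2^2\\
&\ll\frac{R^\eps\Delta^d}{\Lambda^2}\|G\|_2^2=\frac{R^\eps}{\alpha^2}\|G\|_2^2.
\end{align*}
Let $\Omega=\{(x,\tau):|x|\le R,\ |\tau|\le R\}$. Integrating over $-R\le\tau_0\le-R+\Delta$ we get
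\begin{align}
\label{eq:weak}
\meas\{(x,\tau)\in\Omega \ : \ |EG(x,\tau)|\ge\alpha\}\ll\frac{R^\eps\Delta}{\alpha^2}\|G\|_2^2\le\frac{R^{2\eps}}{\alpha^p}\|G\|_2^2.
\end{align}
By Plancherel's theorem $\int_\Omega|EG|^2\le2R\|G\|_2^2$. Since $p-2=2/d$, the points where $|EG|\le R^{-d/2}$ contribute at most $2\|G\|_2^2$ to $\int_\Omega|EG|^p$. We apply~\eqref{eq:weak} to the remaining $O(\log R)$ dyadic ranges. By homogeneity, every bounded $G$ supported in the unit ball satisfies
\begin{align}
\label{eq:bounded}
\int_\Omega|EG|^p\ll R^{3\eps}\|G\|_\infty^{p-2}\|G\|_2^2.
\end{align}

In the general case we normalise $\|G\|_p=1$. The part of $G$ where $|G|\le R^{-d}$ or $|G|>R^d$ has $L^1$ norm $O(R^{-d})$, so its image under $E$ has norm $O(1)$ in $L^p(\Omega)$. The rest is a sum of $O(\log R)$ pieces $G_j$, on the support of each of which $|G|$ varies by a factor of at most $2$. For these
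$$\|G_j\|_\infty^{p-2}\|G_j\|_2^2\ll\|G_j\|_p^p\le1.$$
By~\eqref{eq:bounded} and Minkowski's inequality $\int_\Omega|EG|^p\ll R^{4\eps}$, which is enough as $\eps$ is arbitrary.

\section{Proof of Theorem~\ref{thm:modq}}
We may suppose $q$ is large and $f\ne0$. Note that $p=2+2/d$. For $q^{2\eps}\le\alpha\le q^{r/2}$ let
$$K=\left\lfloor\left(c_d\alpha q^{-\eps}\right)^{2/d}\right\rfloor,$$
so that $1\le K\le q$. Take $R=q$, and $g$ and $\Lambda$ as in Lemma~\ref{lem:packet}. Then $\Lambda\ge q^\eps$, and combining that lemma with Theorem~\ref{thm:integer} gives
$$\alpha^2\,|\{(a,k) \ : \ 0\le k<K,\ |S_f(a,k)|\ge\alpha\}|\ll q^\eps\|f\|_2^2.$$
Replacing $f(n)$ by $f(n)e(k_0I(n)/q)$ shows that the same holds for $k_0\le k<k_0+K$. The residues modulo $q$ are covered by $O(q/K)$ such intervals, and hence
$$|\{(a,k)\bmod q \ : \ |S_f(a,k)|\ge\alpha\}|\ll\frac{q^{1+\eps}}{K\alpha^2}\|f\|_2^2\ll\frac{q^{1+2\eps}}{\alpha^p}\|f\|_2^2.$$
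By Parseval's identity the terms with $|S_f(a,k)|<q^{2\eps}$ contribute at most $q^{1+2\eps}\|f\|_2^2$ to $\sum_{a,k}|S_f(a,k)|^p$. Summing over dyadic values of $\alpha$ we get
$$\sum_{k\bmod q}\ \sum_{a\bmod q}|S_f(a,k)|^p\ll q^{1+3\eps}\|f\|_2^2,$$
and the theorem follows on replacing $\eps$ by $\eps/3$.

\end{document}
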